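\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\nxt}{\textnormal{\texttt{next}}}
\newcommand{\potato}{\textsc{Potato Peeling}}
\newcommand{\ecb}{\textsc{Empty Convex Body}}
\newcommand{\partition}{\textsc{Partition}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\runin}[1]{\par\medskip\noindent\textsf{\textbf{#1}}\hspace{0.5em}}

\title{Potato Peeling is NP-hard in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \potato{} problem asks for the largest convex body inside a given non-convex region.
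In the plane, it has been known to be solvable in polynomial time since the work of Chang and Yap in 1986.
In three dimensions its complexity has remained open, both for polyhedra and for the variant that asks for the largest empty convex body amidst points in the unit cube.

We show that both problems are NP-hard in every fixed dimension $d\geq 3$.
In $\R^3$, the first problem is hard even for star-shaped polyhedra, and the Exponential Time Hypothesis rules out algorithms that are subexponential in the number of vertices.
Our proof describes a solution as a revolution of a one-dimensional \nxt{} function, as was recently done for the \textsc{Contiguous Art Gallery} problem. We show that a third dimension allows this function to fold.
\end{abstract}

\section{Introduction}

The \potato{} problem is one of the basic inclusion problems of computational geometry: given a region $P$, find a convex subset of $P$ of maximum area or volume.
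Goodman~\cite{Goodman} posed it for simple polygons in 1981.
Chang and Yap~\cite{ChangYap} solved this case in $O(n^7)$ time, where $n$ is the number of vertices. The planar problem remains polynomial when $P$ has holes (see~\cite{Crombez}).

\runin{Problem variants.}
Most later work stays in the plane, and follows one of two directions.
The first is approximation. For simple polygons, Hall-Holt, Katz, Kumar, Mitchell, and Sityon~\cite{HallHolt} gave a constant-factor approximation in $O(n\log n)$ time. Cabello, Cibulka, Kyn\v{c}l, Saumell, and Valtr~\cite{Cabello} gave a randomised $(1-\eps)$-approximation in near-linear time.
The second direction changes the solutions or the objective. Aronov, van Kreveld, L\"offler, and Silveira~\cite{Aronov} require the solution to respect a given mesh. Crombez, da Fonseca, and G\'erard~\cite{Crombez} peel sets of lattice points. Filtser, Maimon, and Yomtovyan~\cite{Filtser} declare parts of $P$ to be worthless.

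\runin{Higher dimensions.}
For $d\geq3$, the problem has been raised in two forms.
\begin{itemize}[noitemsep]
\item Dumitrescu, Har-Peled, and T\'oth~\cite{DHT} consider the largest convex body in $[0,1]^d$ whose interior avoids $n$ given points. This is the computational side of a problem of Danzer and Rogers. They give an approximation scheme for every fixed $d$, and point out that they know an exact algorithm only for $d=2$.
\item Crombez, da Fonseca, and G\'erard~\cite[Section~5]{Crombez} list \potato{} in higher dimensions as an open problem. They know of neither an algorithm nor a hardness result, even for $d=3$.
\end{itemize}
The closest hardness results concern other objectives, or unbounded dimension.
Giannopoulos, Knauer, and Werner~\cite{GKW} showed that it is NP-hard to find a largest subset in empty convex position among given points in $\R^3$. This problem counts points rather than volume.
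Finding an empty axis-parallel box of maximum volume is NP-hard when $d$ is part of the input~\cite{GKWW}, but is polynomial for every fixed $d$.

\runin{Contribution.}
We resolve both questions.
\potato{} is NP-hard for star-shaped polyhedra in $\R^3$ (Theorem~\ref{thm:polyhedra}), and so is finding the largest empty convex body amidst points in $[0,1]^3$ (Theorem~\ref{thm:points}).
Both results extend to every fixed $d\geq3$ (Corollary~\ref{cor:dim}). Unless $\mathrm{P}=\mathrm{NP}$, the plane is thus the last dimension in which these problems are polynomial.
Our polyhedra have linear complexity, so the Exponential Time Hypothesis (ETH) also rules out subexponential algorithms (Corollary~\ref{cor:eth}).
Our coordinates have polynomially many bits, and we do not claim strong NP-hardness.

\runin{Technical contribution.}
Our terminology follows the algorithm of de Berg, Conradi, van der Hoog, and Rotenberg~\cite{BCHR} for the \textsc{Contiguous Art Gallery} problem, which builds on~\cite{ABOSY,RSZ}.
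There, one real number describes where a guard starts. Lines that pivot around reflex vertices then determine where the next guard starts.
The resulting function \nxt{} is a piecewise M\"obius transformation, and the problem becomes to decide whether some \emph{revolution} of \nxt{} around the polygon closes up.
This can be decided quickly because \nxt{} is monotone and has few pieces.

The facets of a potato also pivot around obstacles, and we describe our lower bound in the same terms.
In space, a facet that pivots around a point has two degrees of freedom.
We show that a convex restriction on these two degrees of freedom realises the \emph{fold} $\nxt(p)=|p|-c$.
A fold has only two pieces, but it is not monotone. A composition of $n$ folds can have $2^n$ pieces, and deciding whether a revolution of folds closes up is NP-hard.

Several other ingredients have precedents.
Balancing an edge at its midpoint is central to~\cite{ChangYap}, and balancing a facet at its centroid appears in the work of Klee~\cite{Klee}.
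Pardalos and Vavasis~\cite{PV} showed that a single non-convex direction makes quadratic programming NP-hard, and parametric convex quadratic programs are known to have exponentially long solution paths~\cite{GJM}.
Encoding a subset sum by two sets of superincreasing sums is familiar from the study of compressed strings~\cite{LL}.
We do not use these results as black boxes, since our quadratic form is dictated by the geometry.

\section{Preliminaries}

A \emph{convex body} is a compact convex set with non-empty interior. It is \emph{empty} with respect to a point set $S$ if its interior contains no point of $S$.
Polyhedra need not be convex, and are given by their boundary.
All input numbers are rational and written in binary.

\runin{Problem statement.}
In \potato{}, we are given a polyhedron $P\subset\R^d$ and a number $T$, and we ask whether $P$ contains a convex body of volume at least $T$.
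In \ecb{}, we are given a finite set $S\subset[0,1]^d$ and a number $T$, and we ask whether $[0,1]^d$ contains an empty convex body of volume at least $T$.

\runin{Partition.}
We reduce from the NP-complete problem \partition~\cite{Karp}: given positive integers $q_1,\dots,q_n$, are there signs $\tau_k\in\{-1,1\}$ with $\sum_k\tau_kq_k=0$?
We fix an instance for the rest of the paper and define, for $1\leq k\leq n$,
\[
M=1+\sum_{j=1}^n q_j,\qquad R=2^nM,\qquad c_k^+=2^{n-k}M+q_k,\qquad c_k^-=2^{n-k}M .
\]
The letter $\sigma$ ranges over $\{+,-\}$, which we identify with $\{1,-1\}$. Note that
\begin{equation}\label{eq:super}
c_k^\sigma>\sum_{j>k}c_j^\sigma\qquad\text{and}\qquad\sum_{j=1}^n c_j^\sigma<R .
\end{equation}

\runin{Parameterising tilts.}
The tilt of a facet is a pair $(w,v)\in\R^2$. We identify it with the complex number $g=w+i\sqrt3\,v$, so that $|g|^2=w^2+3v^2$.
We call $g$ \emph{rational} if $w$ and $v$ are. Sums and products of rational tilts are rational.

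\runin{Two standard tools.}
The minimax theorem~\cite{Sion} states that $\min_{X}\max_{Y}h=\max_{Y}\min_{X}h$ whenever $X$ and $Y$ are non-empty compact convex sets in Euclidean spaces and $h\colon X\times Y\to\R$ is affine in each argument.
Hoffman's bound~\cite{Hoffman} states that the distance from a point to the solution set of a feasible system of linear inequalities is at most a constant times its largest violation of an inequality. The constant depends on the coefficient matrix, but not on the right-hand sides.

\section{Technical Overview}

We start from a convex prism $K$ that depends only on $n$.
A belt of $4n+3$ of its side facets may tilt slightly around their centroids, each within its own convex set of admissible tilts. The \partition{} instance is encoded in these sets.
The proof has three steps.

\runin{Revolutions.}
In Section~\ref{sec:revolutions} we define two sequences of $n$ folds. The instance is positive exactly if some number is sent to $0$ by both sequences. If it is negative, then this cannot even be achieved approximately.

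\runin{From revolutions to volume.}
Tilting a facet around its centroid does not change the volume to first order.
In Section~\ref{sec:prism} we compute the second-order loss, which we call the \emph{energy}. Consecutive facets behave as if their tilts were joined by a spring.
One special facet, the \emph{driver}, splits the belt into two chains and makes the energy non-convex.
In Section~\ref{sec:gadget} we choose the admissible sets along each chain to be alternately segments and triangles.
The energy then becomes a constant plus non-negative terms. These terms vanish exactly if both chains start with the number stored in the driver, apply their folds to it, and arrive at $0$.

\runin{From volume to obstacles.}
In Section~\ref{sec:hardness} we construct a polyhedron, and then a point set, for which the optimal volume is exactly the largest volume of an admissibly tilted prism.

\section{Revolutions of a folding \nxt{} function}\label{sec:revolutions}

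\begin{definition}
For $1\leq k\leq n$, let $\nxt_k^\sigma(p)=|p|-c_k^\sigma$.
A \emph{revolution} is a sequence of reals
\[
p_n^-,\dots,p_1^-,p_0^-,\ p_0^+,p_1^+,\dots,p_n^+\qquad\text{with }p_n^-=p_n^+=0 .
\]
Its \emph{defect} is
\[
|p_0^+-p_0^-|+\sum_\sigma\sum_{k=1}^n\bigl|p_k^\sigma-\nxt_k^\sigma(p_{k-1}^\sigma)\bigr| .
\]
\end{definition}

\begin{lemma}\label{lem:revolution}
If the instance is positive, then some revolution with entries in $[-R,R]$ has defect~$0$.
Otherwise, every revolution has defect at least $1$.
\end{lemma}

\begin{proof}
Suppose that $\sum_k\tau_kq_k=0$, and let $r_k^\sigma=\sum_{j>k}\tau_jc_j^\sigma$ for $0\le k\le n$. Then $r_0^+=r_0^-$ and $r_n^\sigma=0$.
By~\eqref{eq:super}, these numbers lie in $[-R,R]$ and $r_{k-1}^\sigma$ has sign $\tau_k$. Hence $|r_{k-1}^\sigma|-c_k^\sigma=\tau_kr_k^\sigma$.
Setting $p_0^\sigma=r_0^\sigma$ and $p_k^\sigma=\tau_kr_k^\sigma$ for $k\geq1$ gives defect $0$.

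Conversely, consider a revolution with defect less than $1$.
Let $Z_k^\sigma$ be the set of all sums $\sum_{j>k}\pm c_j^\sigma$, so $Z_n^\sigma=\{0\}$.
The set $Z_{k-1}^\sigma$ is symmetric around $0$ and contains $c_k^\sigma+Z_k^\sigma$. Therefore
\[
\dist(p_{k-1}^\sigma,Z_{k-1}^\sigma)\leq\dist\bigl(\nxt_k^\sigma(p_{k-1}^\sigma),Z_k^\sigma\bigr)
\leq\dist(p_k^\sigma,Z_k^\sigma)+\bigl|p_k^\sigma-\nxt_k^\sigma(p_{k-1}^\sigma)\bigr| .
\]
Summing over $k$ and $\sigma$ shows that $\dist(Z_0^+,Z_0^-)$ is at most the defect.
Both sets consist of integers, so they intersect.
All elements of $Z_0^-$ are multiples of $M$, and thus some sum $\sum_k\tau_kq_k$ is a multiple of $M$.
Its absolute value is less than $M$, so it is $0$.
\end{proof}

\section{The volume of a tilted prism}\label{sec:prism}

\runin{The prism.}
Let $H=4n^2$. For $1\leq j\leq 2n$, let $\kappa_j=4$ if $j$ is odd and $\kappa_j=9$ if $j$ is even.
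Define affine functions $L_0,\dots,L_{2n}$ by
\[
L_0(x)=H+\frac x3,\qquad L_j(x)=L_{j-1}(x)-\frac{x-2j}{\kappa_j}.
\]
The concave function $f=\min_jL_j$ equals $L_j$ on $[2j,2j+2]$.
Its slopes lie between $-n/2$ and $1/3$, so $1\leq f\leq6n^2$ on $[-1,4n+2]$.
Our prism and its surrounding box are
\begin{align*}
K&=\{(x,y,z): 0\leq x\leq4n+2,\ |y|\leq f(x),\ |z|\leq1\},\\
B&=[-1,4n+2]\times[-7n^2,7n^2]\times[-1,1].
\end{align*}
The \emph{driver}, denoted by $*$, is the facet of $K$ in the plane $x=0$.
For $0\leq j\leq2n$, the \emph{strip} $(\sigma,j)$ is the facet in the plane $\sigma y=L_j(x)$.
The driver and the strips form the \emph{belt}, and $F$ always denotes a facet of the belt.
Its centroid $m_F$ is the origin for the driver, and $(2j+1,\sigma L_j(2j+1),0)$ for the strip $(\sigma,j)$.

\runin{Tilting the belt.}
For a tilt $g_F=w+i\sqrt3\,v$ and a point $\bx=(x,y,z)$, define
\[
h_F(g_F;\bx)=
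\begin{cases}
x-(wy+vz)/H&\text{if $F$ is the driver,}\\
L_j(x)-\sigma y+\sigma(-1)^jw\,(x-2j-1)+3vz&\text{if $F$ is the strip $(\sigma,j)$.}
\end{cases}
\]
This function is affine in each of its two arguments, and it vanishes at $m_F$ for every tilt.

A \emph{configuration} $g=(g_F)_F$ assigns a tilt to every facet of the belt.
We write $g_*$ and $g_j^\sigma$ for its entries, index their coordinates $w$ and $v$ in the same way, and let $\|g\|=\max_F|g_F|$.
We call $g$ \emph{small} if $\|g\|\leq10^{-3}$. Finally, let
\[
K(g)=\{\bx\in B: h_F(g_F;\bx)\geq0\text{ for all }F\},\qquad V(g)=\vol K(g).
\]
Then $K(0)=K$.

\begin{lemma}\label{lem:shape}
Let $g$ be small. Then $(1,0,0)$ lies in the interior of $K(g)$, and for every $F$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the facet of $K(g)$ on which $h_F(g_F;\cdot)$ vanishes has $x$-coordinates within $1/4$ of those of $F$;
\item inside the ball of radius $1/2$ around $m_F$, the set $K(g)$ coincides with $\{h_F(g_F;\cdot)\geq0\}$.
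\end{enumerate}
\end{lemma}

\begin{proof}
Consider the slice of $K(g)$ at a fixed $z\in[-1,1]$. The strip $(\sigma,j)$ imposes $\sigma y\leq\lambda_j^\sigma(x)$, where
\[
\lambda_j^\sigma(x)=L_j(x)+\sigma(-1)^jw_j^\sigma(x-2j-1)+3v_j^\sigma z .
\]
For $j\geq 1$, the affine function $\lambda_{j-1}^\sigma-\lambda_j^\sigma$ has slope $\gamma_j^\sigma$, and value $J_j^\sigma$ at $x=2j$, where
\begin{align*}
\gamma_j^\sigma&=1/\kappa_j+\sigma(-1)^{j-1}(w_{j-1}^\sigma+w_j^\sigma),\\
J_j^\sigma&=\sigma(-1)^{j-1}(w_{j-1}^\sigma-w_j^\sigma)+3(v_{j-1}^\sigma-v_j^\sigma)z .
\end{align*}
As $g$ is small, $\gamma_j^\sigma>0.1$ and $|J_j^\sigma|<0.006$. So the two lines cross within $0.06$ of $x=2j$, and all of $\lambda_0^\sigma,\dots,\lambda_{2n}^\sigma$ appear on their lower envelope in this order.
On $[-1/2,4n+2]$, this envelope is within $0.01$ of $f$, and thus lies strictly between $0.9$ and $7n^2$.
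Inside $B$, the line of the driver satisfies $|x|<0.01$.
Hence the slice is a polygon with the same sequence of edges as the slice of $K$. This gives the first claim and (a).

For (b), note that the ball lies in $B$.
If $F$ is the driver, then $|x|,|y|\leq1/2$ on the ball, so the constraints of all strips hold.
If $F$ is the strip $(\sigma,j)$, then $|x-2j-1|\leq1/2$ and $\sigma y\geq1/2$ on the ball. So the constraints of the driver and of the opposite side hold, and the envelope on side $\sigma$ equals $\lambda_j^\sigma$.
\end{proof}

\begin{definition}
The \emph{energy} of a configuration $g$ with $v_*=0$ is
\[
E(g)=\sum_\sigma\Bigl(\frac{w_*^2}{3}-2w_*w_0^\sigma+\sum_{j=1}^{2n}\kappa_j\,|g_j^\sigma-g_{j-1}^\sigma|^2\Bigr).
\]
\end{definition}

\begin{lemma}\label{lem:volume}
There is a polynomial $C=C(n)$ such that, for all small $g$ and $g'$,
\begin{enumerate}[label=(\alph*),noitemsep]
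\item $|V(g)-V(g')|\leq C\max(\|g\|,\|g'\|)\,\|g-g'\|$, and
\item $|V(g)-V(0)+E(g)|\leq C\|g\|^3$ if $v_*=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We continue with the notation of the previous proof.
The part of the slice with $\sigma y\geq0$ has area
\begin{equation}\label{eq:slice}
\sum_{j=0}^{2n}\int_{2j}^{2j+2}\lambda_j^\sigma(x)\,dx\;-\;\sum_{j=1}^{2n}\frac{(J_j^\sigma)^2}{2\gamma_j^\sigma}\;-\;A^\sigma .
\end{equation}
Here, the $j$th term of the second sum is the area of the triangle between $\lambda_{j-1}^\sigma$, $\lambda_j^\sigma$, and the line $x=2j$.
The term $A^\sigma$ is the signed area under $\lambda_0^\sigma$ between $x=0$ and the line of the driver.
Write that line as $x=ty+\xi$ with $t=w_*/H$ and $\xi=v_*z/H$, and let $\mu^\sigma=\frac13+\sigma w_0^\sigma$ be the slope of $\lambda_0^\sigma$.
The two lines meet where $\sigma y=\lambda_0^\sigma(\xi)/(1-\sigma t\mu^\sigma)$.
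Splitting at $x=\xi$ into a trapezoid and a triangle gives
\[
A^\sigma=\int_0^\xi\lambda_0^\sigma(x)\,dx+\frac{\sigma t\,\lambda_0^\sigma(\xi)^2}{2(1-\sigma t\mu^\sigma)} .
\]

The volume $V(g)$ is obtained by summing~\eqref{eq:slice} over $\sigma$ and integrating over $z\in[-1,1]$.
Each of the $O(n)$ terms is a rational function of constant degree, with polynomially bounded coefficients, and the denominators $\gamma_j^\sigma$ and $1-\sigma t\mu^\sigma$ exceed $0.1$.
So on the convex set of small configurations, the derivatives of $V$ up to order three are polynomially bounded.
By Taylor's theorem, it suffices to show that the gradient of $V$ vanishes at $0$, and that the quadratic part of $V$ is $-E$ when $v_*=0$.

\emph{The first sum.} Its $j$th term is $2L_j(2j+1)+6v_j^\sigma z$, whose integral does not depend on $g$.

\emph{The second sum.} It has no linear part. The quadratic part of its $j$th term integrates to
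\[
\frac{\kappa_j}{2}\int_{-1}^1(J_j^\sigma)^2\,dz
=\kappa_j\bigl((w_j^\sigma-w_{j-1}^\sigma)^2+3(v_j^\sigma-v_{j-1}^\sigma)^2\bigr)
=\kappa_j|g_j^\sigma-g_{j-1}^\sigma|^2 .
\]

\emph{The driver.} The linear part of $A^\sigma$ is $v_*z+\sigma Hw_*/2$. The first summand integrates to $0$, and the second cancels in the sum over $\sigma$.
Now let $v_*=0$. Then $\xi=0$ and $\lambda_0^\sigma(0)=H-\sigma w_0^\sigma+3v_0^\sigma z$, so the quadratic part of $A^\sigma$ is
\[
\frac{w_*^2}{6}-w_*w_0^\sigma+3\sigma w_*v_0^\sigma z .
\]
This integrates to $w_*^2/3-2w_*w_0^\sigma$, as required.
\end{proof}

\section{The folding gadget}\label{sec:gadget}

We now restrict the tilts. The strip $(\sigma,2k)$ will store the entry $p_k^\sigma$ of a revolution, relative to an origin $o_k^\sigma$ and a unit $\omega_k$ in the complex plane. These are
\[
\omega_k=\Bigl(\frac{3\sqrt3\,i}{40}\Bigr)^{k},\qquad
o_0^\sigma=0,\qquad
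o_k^\sigma=o_{k-1}^\sigma+\frac{5\sqrt3\,i}{32}\,c_k^\sigma\,\omega_{k-1}.
\]
In particular, $|\omega_k|^2=\frac{27}{1600}|\omega_{k-1}|^2$.

\begin{definition}\label{def:admissible}
A configuration $g$ is \emph{admissible} if there are reals $s$, $p_k^\sigma$, $a_k^\sigma$, $b_k^\sigma$ with $p_n^\sigma=0$ and
\begin{align*}
g_*&=3s,&&|s|\leq R,\\
g_{2k}^\sigma&=o_k^\sigma+\omega_k\,p_k^\sigma,&&|p_k^\sigma|\leq R&&(0\leq k\leq n),\\
g_{2k-1}^\sigma&=o_{k-1}^\sigma+\omega_{k-1}\Bigl(\frac{a_k^\sigma}{4}+\frac{\sqrt3\,i}{10}\Bigl(b_k^\sigma+\frac{9}{16}c_k^\sigma\Bigr)\Bigr),&&|a_k^\sigma|\leq b_k^\sigma\leq R&&(1\leq k\leq n).
\end{align*}
\end{definition}

The admissible configurations form a product $G=\prod_FG_F$.
For the driver and the even strips, $G_F$ is a point or an axis-parallel segment.
For the odd strips, $G_F$ is a scaled and translated copy of one of four fixed triangles, since $\omega_{k-1}$ is a positive multiple of a power of $i$.
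All vertices of these sets are rational and have polynomially many bits.
From $|\omega_k|\leq7^{-k}$ and $c_k^\sigma\leq R$ we get $|o_k^\sigma|\leq R$, and thus $\|g\|\leq3R$ for all $g\in G$.

Informally, each triangle is a wedge that is symmetric around the segment after it, and that segment is perpendicular to the segment before it.
Pulling the wedge's point to either side makes it climb, and the next strip registers only the climb.
The following identity makes this exact.

\begin{lemma}\label{lem:identity}
Let $E_0=\frac{27}{256}\sum_\sigma\sum_{k=1}^n|\omega_{k-1}|^2(c_k^\sigma)^2$. Every $g\in G$ satisfies
\[
E(g)=E_0+\sum_\sigma\Bigl(3(s-p_0^\sigma)^2+\sum_{k=1}^n|\omega_{k-1}|^2\,\Pi_k^\sigma\Bigr),
\]
where
\[
\Pi_k^\sigma=(p_{k-1}^\sigma-a_k^\sigma)^2+\frac3{16}\bigl((b_k^\sigma)^2-(a_k^\sigma)^2\bigr)+\frac{81}{400}(p_k^\sigma-b_k^\sigma+c_k^\sigma)^2 .
\]
\end{lemma}

\begin{proof}
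Fix $\sigma$ and $k$. We drop $\sigma$ and abbreviate $(p,p',a,b,c)=(p_{k-1},p_k,a_k,b_k,c_k)$. By Definition~\ref{def:admissible},
\begin{align*}
\frac{g_{2k-1}-g_{2k-2}}{\omega_{k-1}}&=\frac a4-p+\frac{\sqrt3\,i}{10}\Bigl(b+\frac9{16}c\Bigr),&
\frac{g_{2k}-g_{2k-1}}{\omega_{k-1}}&=-\frac a4+\frac{\sqrt3\,i}{40}\bigl(3p'-4(b-c)\bigr).
\end{align*}
So $4|g_{2k-1}-g_{2k-2}|^2+9|g_{2k}-g_{2k-1}|^2$ equals $|\omega_{k-1}|^2$ times
\[
4\Bigl(p-\frac a4\Bigr)^2+\frac9{16}a^2+\frac{27}{1600}\bigl(3p'-4(b-c)\bigr)^2+\frac3{25}\Bigl(b+\frac9{16}c\Bigr)^2 .
\]
We rewrite this expression with three identities, each of which follows by expanding both sides:
\begin{align*}
4\Bigl(p-\frac a4\Bigr)^2+\frac9{16}a^2&=3p^2+(p-a)^2-\frac3{16}a^2,\\
\frac{27}{1600}\bigl(3p'-4(b-c)\bigr)^2&=-3\cdot\frac{27}{1600}\,p'^2+\frac{81}{400}(p'-b+c)^2+\frac{27}{400}(b-c)^2,\\
\frac{27}{400}(b-c)^2+\frac3{25}\Bigl(b+\frac9{16}c\Bigr)^2&=\frac3{16}b^2+\frac{27}{256}c^2 .
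\end{align*}
The result is
\[
4|g_{2k-1}-g_{2k-2}|^2+9|g_{2k}-g_{2k-1}|^2
=3|\omega_{k-1}|^2p_{k-1}^2-3|\omega_k|^2p_k^2+|\omega_{k-1}|^2\Bigl(\Pi_k+\frac{27}{256}c_k^2\Bigr).
\]
When we sum over $k$, the first two terms telescope to $3p_0^2$, because $p_n=0$.
Finally, $w_*=3s$ and $w_0=p_0$, so $w_*^2/3-2w_*w_0+3p_0^2=3(s-p_0)^2$.
\end{proof}

We can now separate positive from negative instances by volume. Let
\[
\delta=\frac{3}{16}\cdot\frac{|\omega_n|^2}{(8n)^2},\qquad
\eps_0=\min\Bigl\{\frac{1}{3000R},\frac{\delta}{81\,CR^3}\Bigr\},\qquad
T_\eps=V(0)-\eps^2\Bigl(E_0+\frac\delta2\Bigr).
\]
The numbers $\delta$, $\eps_0$, $E_0$, and $V(0)$ are rational and computable in polynomial time.
For $\eps\leq\eps_0$, every configuration in $\eps G$ is small. We write $V_\eps=\max_{g\in\eps G}V(g)$.

\begin{lemma}\label{lem:gap}
Let $0<\eps\leq\eps_0$. Then $V_\eps\geq T_\eps$ if and only if the instance is positive.
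\end{lemma}

\begin{proof}
By Lemma~\ref{lem:volume}(b), every $g\in G$ satisfies
\[
|V(\eps g)-V(0)+\eps^2E(g)|\leq C(3R\eps)^3\leq\eps^2\delta/3 .
\]
It thus suffices to show that $E$ attains $E_0$ on $G$ for a positive instance, and that $E\geq E_0+\delta$ on $G$ otherwise.

For a positive instance, take the revolution from Lemma~\ref{lem:revolution}. Set $s=p_0^+=p_0^-$, $a_k^\sigma=p_{k-1}^\sigma$, and $b_k^\sigma=|p_{k-1}^\sigma|$.
This configuration is admissible, and it has energy $E_0$ by Lemma~\ref{lem:identity}.

For a negative instance, take any $g\in G$. Its numbers $p_k^\sigma$ form a revolution, which has defect at least $1$ by Lemma~\ref{lem:revolution}.
By the triangle inequality, the defect is at most the sum of the $6n+2$ non-negative numbers
\[
|s-p_0^\sigma|,\qquad|p_{k-1}^\sigma-a_k^\sigma|,\qquad b_k^\sigma-|a_k^\sigma|,\qquad|p_k^\sigma-b_k^\sigma+c_k^\sigma| .
\]
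So one of them is at least $1/(8n)$.
Since $b^2-a^2\geq(b-|a|)^2$ whenever $b\geq|a|$, Lemma~\ref{lem:identity} shows that $E(g)-E_0$ is at least $\frac3{16}|\omega_n|^2$ times the sum of their squares. This is at least $\delta$.
\end{proof}

\section{NP-hardness}\label{sec:hardness}

What remains is to construct obstacles that leave room for every prism $K(g)$ with $g\in\eps G$, but for no convex body of volume greater than $V_\eps$.

\subsection{Star-shaped polyhedra}

Let $\eps=\eps_0$ and $P=\bigcup_{g\in\eps G}K(g)$.

\begin{lemma}\label{lem:polyhedron}
The set $P$ is a star-shaped polyhedron, homeomorphic to a ball, with $O(n)$ vertices. It can be computed in polynomial time.
\end{lemma}

\begin{proof}
The set $\eps G$ is a product and $h_F$ is affine in the tilt.
So a point $\bx\in B$ lies in $P$ if and only if, for every $F$, one of the at most three vertices $g_F$ of $\eps G_F$ satisfies $h_F(g_F;\bx)\geq0$.
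Hence $P$ is a union of cells in an arrangement of $O(n)$ rational planes, and we can compute its boundary by testing each cell.

The same description shows that $P$ is the union of the finitely many polytopes $K(g)$ where $g$ is a vertex of $\eps G$.
All of them contain $(1,0,0)$ in their interior. The radial function of $P$ around this point is the maximum of their radial functions, so it is positive and continuous. Thus $P$ is star-shaped and homeomorphic to a ball.

Every face of $P$ is covered by facets of these polytopes.
By Lemma~\ref{lem:shape}(a), the faces that meet any slab $\ell\leq x\leq\ell+1$ therefore lie in $O(1)$ planes. Each such slab contains $O(1)$ vertices of $P$, and $O(n)$ slabs cover $B$.
\end{proof}

\begin{theorem}\label{thm:polyhedra}
\potato{} is NP-hard in $\R^3$, even for star-shaped polyhedra that are homeomorphic to a ball.
\end{theorem}

\begin{proof}
Let $Q\subseteq P$ be a convex body. For every $F$, the minimax theorem gives
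\[
\max_{g_F\in\eps G_F}\ \min_{\bx\in Q}\ h_F(g_F;\bx)=\min_{\bx\in Q}\ \max_{g_F\in\eps G_F}\ h_F(g_F;\bx)\geq0 .
\]
Choosing a maximiser $g_F$ for each $F$ yields a configuration $g\in\eps G$ with $Q\subseteq K(g)$.
So the largest convex body in $P$ has volume exactly $V_\eps$.
By Lemmas~\ref{lem:gap} and~\ref{lem:polyhedron}, mapping the instance to $(P,T_\eps)$ is a polynomial-time reduction.
\end{proof}

\begin{corollary}\label{cor:eth}
Assuming ETH, no algorithm solves \potato{} for star-shaped polyhedra in $\R^3$ in time $2^{o(N)}L^{O(1)}$, where $N$ is the number of vertices and $L$ is the length of the input.
\end{corollary}

\begin{proof}
Under ETH, \textsc{3-Sat} with $m$ variables and clauses in total cannot be solved in $2^{o(m)}$ time~\cite{IPZ}.
The textbook reduction via \textsc{Subset Sum} turns such a formula into a \partition{} instance with $n=O(m)$ numbers. Lemma~\ref{lem:polyhedron} then gives $N=O(m)$.
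\end{proof}

\subsection{Points in a cube}

Points are weaker obstacles than a polyhedron, as a convex body may pass between them.
We show that this never pays off: violating a constraint loses volume to first order, whereas tilting gains volume only to second order.

We write $\alpha\lesssim\beta$ if $\alpha\leq \operatorname{poly}(n)\,\beta$ for a fixed polynomial that does not depend on the parameters $\eta$ and $\eps$ below.
Let $\eta$ be the reciprocal of a polynomial in $n$ that is large compared to all these polynomials, and let $\eps=\min\{\eps_0,\eta^2/(3R)\}$. Then $\|g\|\leq\eta^2$ for all $g\in\eps G$.

\runin{Local coordinates.}
For each $F$, we can write $h_F(g_F;\bx)=h_F(0;\bx)+\langle(w,v),\pi_F(\bx)\rangle$.
Here $\pi_F(\bx)=-(y,z)/H$ for the driver, and $\pi_F(\bx)=(\sigma(-1)^j(x-2j-1),3z)$ for the strip $(\sigma,j)$.
The map
\[
\Phi_F(\bx)=\bigl(\pi_F(\bx),h_F(0;\bx)\bigr)
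\]
is an affine bijection of $\R^3$ that sends $m_F$ to the origin. Both $\Phi_F$ and its inverse have polynomially bounded Lipschitz constants.

\runin{The points.}
Each $\eps G_F$ is the solution set of at most four inequalities $\langle(w,v),\nu\rangle\leq\beta$, each of which is tight somewhere on $\eps G_F$.
By the discussion after Definition~\ref{def:admissible}, we can take the vectors $\nu$ from a fixed finite set of rational vectors. Hence $|\beta|=O(1)$, and Hoffman's bound applies with an absolute constant.
Our set $S\subset B$ consists of three kinds of points.
\begin{itemize}[noitemsep]
\item \textbf{Pivots:} the centroids $m_F$.
\item \textbf{Probes:} for each inequality $(\nu,\beta)$ of each $\eps G_F$, the point $\Phi_F^{-1}(\rho\nu,-\rho\beta)$. Here $\rho\gtrsim1$ is a rational number, independent of $\eta$, that places every probe within distance $1/4$ of its pivot.
\item \textbf{Fillers:} all $\bx\in B\cap\eta^2\mathbb{Z}^3$ such that $h_F(0;\bx)\leq-\eta/2$ for some $F$.
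\end{itemize}
The set $S$ can be computed in polynomial time.
The probe $\bx$ of an inequality measures its violation, since every tilt $g_F=w+i\sqrt3\,v$ satisfies
\begin{equation}\label{eq:probe}
h_F(g_F;\bx)=\rho\bigl(\langle(w,v),\nu\rangle-\beta\bigr).
\end{equation}

\begin{lemma}\label{lem:points}
The largest empty convex body in $B$ has volume exactly $V_\eps$.
\end{lemma}

\begin{proof}
First let $g\in\eps G$.
No pivot lies in the interior of $K(g)$, and by~\eqref{eq:probe} no probe does.
No filler does either, because $|h_F(g_F;\bx)-h_F(0;\bx)|\lesssim\eta^2$ on $B$.
So there is an empty convex body of volume $V_\eps$. Also, Lemma~\ref{lem:volume}(a) gives $V_\eps\geq V(0)-\eta\geq1$.

Now let $Q\subseteq B$ be an empty convex body with $\vol Q\geq V_\eps$. We show in three steps that $Q\subseteq K(g)$ for some $g\in\eps G$.

\textbf{\boldmath Step 1: $Q$ almost fills $K$.}
The inradius of a convex body is at least its volume divided by its surface area, and the surface area of $Q$ is at most that of $B$.
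So $Q$ contains a ball of radius $\gtrsim1$.
Suppose that $h_F(0;\bx)<-\eta$ for some $\bx\in Q$ and some $F$.
Scaling this ball towards $\bx$ yields a ball in $Q$ of radius $\gtrsim\eta$ on which $h_F(0;\cdot)\leq-\eta/2$.
As the grid has spacing $\eta^2$, the interior of this ball contains a filler, a contradiction.
Hence $Q\setminus K$ is covered by the $O(n)$ sets $\{\bx\in B:-\eta\leq h_F(0;\bx)\leq0\}$, each of volume $\lesssim\eta$. It follows that
\[
\vol(K\setminus Q)=V(0)-\vol Q+\vol(Q\setminus K)\lesssim\eta .
\]

\textbf{\boldmath Step 2: $Q$ lies in a slightly tilted prism.}
Fix $F$. Since $m_F$ is not in the interior of $Q$, some closed half-space contains $Q$ and has $m_F$ on its boundary.
Let $\varphi\in[0,\pi]$ be the angle between its inner normal and that of $\{h_F(0;\cdot)\geq0\}$.
By Lemma~\ref{lem:shape}(b), the set $K\setminus Q$ contains the interior of a spherical wedge with radius $1/2$ and angle $\varphi$. This wedge has volume $\varphi/12$, so $\varphi\lesssim\eta$.
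In the coordinates $\Phi_F$, the inner normal of the half-space is therefore a positive multiple of some $(w,v,1)$ with $|w|,|v|\lesssim\eta$.
That is, the half-space equals $\{h_F(g_F;\cdot)\geq0\}$ for a tilt with $|g_F|\lesssim\eta$.
Doing this for every $F$ gives a configuration $g$ with $Q\subseteq K(g)$ and $\|g\|\lesssim\eta$. In particular, $g$ is small.

\textbf{\boldmath Step 3: $g$ lies in $\eps G$.}
For each $F$, let $g'_F$ be the point of $\eps G_F$ nearest to $g_F$. Suppose that $D=\|g-g'\|$ is positive, and take a facet $F$ that attains this distance.
By Hoffman's bound and~\eqref{eq:probe}, some probe $\bx$ of $F$ has $h_F(g_F;\bx)\gtrsim D$.
So $\bx$ lies on the inner side of the plane $\Gamma=\{h_F(g_F;\cdot)=0\}$, at a distance $D'\gtrsim D$ from it. Since $m_F\in\Gamma$, we have $D'\leq1/4$.

Let $W$ be the set of points that are within distance $1/4$ of $\bx$, and within distance $D'$ of the plane through $\bx$ parallel to $\Gamma$.
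Then $\vol W\gtrsim D$, and $W\subseteq K(g)$ by Lemma~\ref{lem:shape}(b).
The set $W$ is centrally symmetric around $\bx$, and $Q$ lies in a half-space with $\bx$ on its boundary. So $Q$ misses at least half of $W$.
With Lemma~\ref{lem:volume}(a), we get
\[
\vol Q\leq V(g)-\tfrac12\vol W\leq V(g')+C\max(\|g\|,\|g'\|)\,D-\tfrac12\vol W .
\]
The middle term is $\lesssim\eta D$, whereas $\vol W\gtrsim D$.
By the choice of $\eta$, this gives $\vol Q<V(g')\leq V_\eps$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:points}
\ecb{} is NP-hard in $\R^3$.
\end{theorem}

\begin{proof}
Map $B$ affinely onto $[0,1]^3$. Output the image of $S$ and the threshold $T_\eps/\vol B$.
By Lemmas~\ref{lem:gap} and~\ref{lem:points}, this instance is equivalent to the \partition{} instance.
\end{proof}

\subsection{Higher dimensions}

\begin{corollary}\label{cor:dim}
\potato{} and \ecb{} are NP-hard in every fixed dimension $d\geq3$.
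\end{corollary}

\begin{proof}
For \potato{}, use $P\times[0,1]^{d-3}$. Fixing the last $d-3$ coordinates of a convex subset gives a convex subset of $P$. So by Fubini's theorem, the optimal volume is unchanged.

For \ecb{}, replace $B$ by $B\times[-1,1]^{d-3}$, with new coordinates $u\in\R^{d-3}$.
Extend the tilt of each $F$ by a vector $e_F\in\R^{d-3}$, add $\langle e_F,u\rangle$ to $h_F$, append $u$ to $\pi_F$, and replace $G_F$ by $G_F\times\{0\}$.
This multiplies $V_\eps$ by $2^{d-3}$.
In a slice at fixed $(z,u)$, the new terms only translate the lines, by amounts that are linear in $u$.
So Lemma~\ref{lem:shape} and formula~\eqref{eq:slice} remain valid once we replace $10^{-3}$ by a smaller constant that depends on $d$.
The new terms in the linear part of~\eqref{eq:slice} are linear in $u$ and integrate to $0$. Hence Lemma~\ref{lem:volume}(a) remains valid too.
These are the only facts about $K(g)$ that the proof of Lemma~\ref{lem:points} uses.
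That proof now applies with the grid $\eta^2\mathbb{Z}^d$, with $2(d-3)$ more probes per facet for the equations $e_F=0$, and with constants that depend on $d$.
\end{proof}

\section{Conclusion}

We showed that the largest convex body in a polyhedron, and the largest empty convex body amidst points, are NP-hard to compute from dimension three onwards.
The reduction needs only one belt of facets, along which the \nxt{} function folds.

Each fold damps the stored number by a constant factor, so the gap between positive and negative instances is exponentially small.
Unless $\mathrm{P}=\mathrm{NP}$, our results thus exclude a $(1-\eps)$-approximation in time polynomial in the input length and $\log(1/\eps)$.
They do not exclude a running time that is polynomial in $1/\eps$, and the scheme of~\cite{DHT} is exponential in $1/\eps$ for $d\geq3$.
It remains open whether there is a fully polynomial approximation scheme in three dimensions.

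A second question, also raised in~\cite{Crombez}, is to maximise the area of the union of two convex subsets of a polygon.
Two planar chains of pivoting edges together have two degrees of freedom per step, just like our belt. We do not know whether they can be made to fold.

\end{document}
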